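# Lifschitz realizability from finitely many instances of LLPO

Claude

*Autonomous unpublished manuscript*

**Abstract.** Rathjen and Swan proved that, over CZF and IZF, Richman's principle LLPOₙ is consistent with Markov's principle, Church's thesis for functions and certain forms of countable choice. We give a short proof. It uses the modality "φ follows from finitely many instances of LLPOₙ" in place of their calculus of labelled trees. One lemma shows that this is a topology and supplies all the witnesses that are needed. The same lemma gives their existence properties and their results on Brouwerian principles.

## 1. The theorem and what is new

Throughout, $T$ is CZF or IZF, and $n\ge2$ is fixed. The letters $\alpha,\beta,\gamma$ range over $\mathbb N^{\mathbb N}$, and $y,z$ range over $\mathbb N$. We write $\exists^{\le k}y\,\varphi(y)$ if some number satisfies $\varphi$ and no $k+1$ distinct numbers all do. We use the following principles, as in [RS].

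- $\mathrm{MP}$: $\neg\neg\sigma\to\sigma$ for $\Sigma^0_1$ formulas $\sigma$ with function parameters.
- $\mathrm{CT}_!$: every function $\mathbb N\to\mathbb N$ is computable.
- $\mathrm{LLPO}_n$: if $\gamma:\mathbb N\to2$ takes the value 1 at most once, then for some $i<n$ we have $\gamma(tn+i)=0$ for all $t$.
- $\mathrm{AC}_X$: if $\forall x\in X\,\exists y\,\varphi(x,y)$, then some $f:X\to\mathbb N$ satisfies $\forall x\in X\,\varphi(x,f(x))$.
- $\mathrm{HAC}_X$: under the same hypothesis, some $f:X\to\mathbb N$ satisfies $\forall x\in X\,\exists y<f(x)\,\varphi(x,y)$.
- $\mathrm{AC}^m_{X,k}$: if $\forall x\in X\,\exists^{\le k}y\,\varphi(x,y)$, then there is $f:X\to\mathbb N$ such that for every $x\in X$ there is a good $m$-tree $\tau$ with "$\tau$ is very good $\to\varphi(x,f(x))$".

In the last principle, an *$m$-tree* is either nil or $\mathrm{Tr}(\tau_0,\dots,\tau_{m-1};\gamma_0,\dots,\gamma_{m-1})$, where the $\tau_i$ are $m$-trees and the $\gamma_i$ are non-increasing binary sequences. Write $\mathbf 1$ for the constant sequence. The tree nil is good and very good. A compound tree is *good* if $\max(\gamma_i,\gamma_j)=\mathbf 1$ for $i\ne j$, and $\tau_i$ is good whenever $\gamma_i=\mathbf 1$. It is *very good* if, in addition, for some $i$ we have $\gamma_i=\mathbf 1$ and $\tau_i$ is very good.

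**Theorem 1** (Rathjen–Swan [RS, Theorem 7.2]). *If $T$ is consistent, then so is*
$$T+\mathrm{MP}+\mathrm{LLPO}_n+\mathrm{CT}_!+\mathrm{HAC}_{\mathbb N}+\{\mathrm{AC}^{\lceil n/k\rceil}_{\mathbb N,k}:2\le k<n\}.$$

### Previous work

Lifschitz [L] introduced his realizability for arithmetic. Van Oosten [vO] described it by the least topology on the effective topos that forces a form of LLPO. Chen and Rathjen [CR] extended it to IZF. Hendtlass and Lubarsky [HL] separated the principles $\mathrm{LLPO}_n$ by other methods.

Rathjen and Swan prove Theorem 1 by building a Heyting-valued model inside a realizability model. The covers of their topology come from good $n$-trees, which record adaptive sequences of queries to $\mathrm{LLPO}_n$.

Later treatments also use adaptive queries:

- Kihara [K] obtains models of IZF from reduction games.
- Kajikawa, Kaku, Kihara and Nakata [KKKN] use multi-query reducibility to obtain, among much else, toposes satisfying $\mathrm{MP}+\mathrm{CT}_!+\mathrm{LLPO}_{n+1}+\neg\mathrm{LLPO}_n$.
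- Ahman and Bauer [AB] describe the least modality forcing a predicate inductively. They warn that it cannot in general be read as "follows from finitely many instances", because each query may depend on earlier answers.

I know of no proof of the full Theorem 1 other than that of [RS].

### What is new

The point of this paper is that here the naive reading is correct. An instance of $\mathrm{LLPO}_n$ has only $n$ possible answers, so one can prepare for all of them and ask all the queries at once. Taking this as the definition simplifies the proof in four ways.

1. Covers are finite lists, and they are intersected by concatenation.
2. The four tree inductions [RS, 6.5, 6.6, 6.8, 6.10] are replaced by one argument about a single instance (Lemma 2). The repeated relabelling in 6.10 becomes one case distinction.
3. The coding of trees, their primitive recursive normal forms and their absoluteness theory [RS, 4.17–4.21] are not needed. Trees occur only in translating our conclusion into the wording of $\mathrm{AC}^m_{X,k}$.
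4. No realizer has to be constructed for Theorem 1.

I retain from [RS] the two-stage plan, the axiom $\mathrm{IP}_n$ below and the pigeonhole count $\lceil n/k\rceil$. Replacing sequential by parallel uses of LLPO has a precedent in Weihrauch complexity [BG].

Sections 2–4 are the whole proof. They use no result of [RS]. They cite only the general facts about Heyting-valued models and ordinary realizability on which [RS] also rests. Section 5 derives the other two main applications of [RS].

## 2. The modality

Say that $\alpha$ *excludes* $i$ if $\alpha$ has a non-zero value and its first non-zero value is $i+1$. This is a $\Sigma^0_1$ statement, and $\alpha$ excludes at most one number. For $m\ge2$ put
$$P_i(\alpha):\equiv\ \alpha\text{ does not exclude }i,\qquad\qquad D_m(\alpha):\equiv\ \exists i<m\ P_i(\alpha).$$

Then $\mathrm{LLPO}_m$ is equivalent to $\forall\alpha\,D_m(\alpha)$. Indeed, given $\gamma$, take $\alpha(tm+i)=(i+1)\gamma(tm+i)$ for $i<m$. Conversely, given $\alpha$, let $\gamma(tm+i)=1$ exactly when the first non-zero value of $\alpha$ occurs at $t$ and equals $i+1$.

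For a finite list $a$ of functions, let $D_m(a)$ say that $D_m(\alpha)$ holds for every entry $\alpha$ of $a$. Define
$$\boxed{\ \Box_m\varphi\ :\equiv\ \exists a\,\bigl(D_m(a)\to\varphi\bigr).\ }$$
This operation is monotone in $\varphi$, and
$$\varphi\to\Box_m\varphi,\qquad \Box_m\varphi\wedge\Box_m\psi\to\Box_m(\varphi\wedge\psi),\qquad \Box_m\varphi\to\neg\neg\varphi. \tag{1}$$
For the first implication use the empty list, and for the second concatenate. For the third, $\alpha$ cannot exclude both 0 and 1. So $\neg\neg D_m(\alpha)$ always holds, and hence so does $\neg\neg D_m(a)$.

We omit the subscript $m$ when it equals $n$. Call a statement $Q$ *closed* if $\Box Q\to Q$.

For the rest of this section and in Section 3 we work in $T+\mathrm{MP}+\mathrm{IP}_n$, where $\mathrm{IP}_n$ is the schema
$$\bigl(D(\alpha)\to\exists\beta\,\theta(\beta)\bigr)\ \to\ \forall i<n\ \exists\beta\,\bigl(P_i(\alpha)\to\theta(\beta)\bigr).$$
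Here $\theta$ is any formula, with parameters. We may let every function code a pair $(y,a)$ of a number and a list, with every pair having a code. So the schema also applies to such pairs in place of $\beta$.

**Lemma 2.** *Suppose that one of the following holds.*

*(a) $m=n$, and $\psi$ is increasing: $\psi(y)\to\psi(z)$ whenever $y\le z$.*

*(b) $m=\lceil n/k\rceil$ with $1\le k<n$, and no $k+1$ distinct numbers all satisfy $\psi$.*

*Then $Q:\equiv\exists y\,\Box_m\psi(y)$ is closed. In particular,*
$$\Box\,\exists y\,\psi(y)\ \to\ \exists y\,\Box_m\psi(y).$$

*Proof.* It suffices to show $(D(\alpha)\to Q)\to Q$ for each single $\alpha$. For then, given $D(a)\to Q$, we can remove the entries of $a$ one at a time.

So assume $D(\alpha)\to Q$. By $\mathrm{IP}_n$, for each $i<n$ there are $y_i$ and $a_i$ such that $P_i(\alpha)$ implies $D_m(a_i)\to\psi(y_i)$. Let $a$ be the concatenation of the $a_i$. Then
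$$P_i(\alpha)\wedge D_m(a)\ \to\ \psi(y_i)\qquad(i<n). \tag{2}$$

(a) By (2), $D(\alpha)\wedge D(a)$ implies $\psi(\max_i y_i)$. Hence $Q$ holds.

(b) We can decide whether $y_0,\dots,y_{n-1}$ take more than $k$ values.

Suppose they do. If $\alpha$ excluded no $i<n$, then (2) and the hypothesis on $\psi$ would give $\neg D_m(a)$, which is impossible. By MP, $\alpha$ excludes some $i<n$. It then excludes no other number, so $D(\alpha)$ holds, and therefore $Q$ holds.

Suppose they do not. Then some $m$ distinct indices $i_0,\dots,i_{m-1}$ carry the same value $y$. Obtain $\alpha'$ from $\alpha$ by replacing each value $i_j+1$ by $j+1$, and every other non-zero value by $m+1$. Then $P_j(\alpha')\leftrightarrow P_{i_j}(\alpha)$ for $j<m$. By (2), $D_m(\alpha')\wedge D_m(a)$ implies $\psi(y)$. Hence $Q$ holds.

The last assertion follows because $\exists y\,\psi(y)$ implies $Q$. ∎

Taking $\psi$ independent of $y$ in (a) gives
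$$\Box\Box\varphi\to\Box\varphi. \tag{3}$$

## 3. The model

By monotonicity, (1) and (3), the relation $0\lhd p:\equiv\Box(0\in p)$ is a formal topology on the one-point set $\{0\}$. It is set-presented, since $0\lhd p$ holds exactly when $p$ contains one of the sets $\{x\in\{0\}:D(a)\}$, and the lists $a$ form a set.

We apply the standard soundness theorem to this topology.

**Fact A** (Gambino [Ga] for CZF, Grayson [Gr] for IZF). *Provably in $T$, the Heyting-valued universe over a set-presented formal topology validates intuitionistic logic and each axiom of $T$.*

The elements of this universe are *names*: functions from sets of names to closed subsets of $\{0\}$. Write $\Vdash\varphi$ for $0\in[\![\varphi]\!]$. Bounded formulas have sets as truth values. Because there is only one point, the usual clauses read as follows.

- $\Vdash\varphi$ is always closed.
- $\Vdash$ commutes with $\wedge$, $\to$ and $\forall$, where quantifiers range over names.
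- $\Vdash\exists u\,\varphi(u)$ is $\Box\,\exists u\,(\Vdash\varphi(u))$, and similarly for $\vee$.
- $\Vdash\bot$ is $\Box\bot$, which is false by (1).

Every set $x$ of the ground universe has a canonical name $\hat x$. Quantifiers bounded by $\hat x$ obey the same clauses, ranging over the $\hat w$ with $w\in x$. Canonical names respect pairing and successor, and $\hat{\mathbb N}$ is the set of natural numbers of the model. We drop the hats on numbers, on elements of $\mathbb N^{\mathbb N}$ and on finite lists of these.

**Absoluteness.** A primitive recursive function of ground-universe numbers and functions has the same values in the model, by induction along its defining equations. So quantifier-free arithmetical statements are forced exactly when they are true. The same holds for $\Sigma^0_1$ statements $\sigma$, because $\Box\sigma\to\neg\neg\sigma\to\sigma$ by (1) and MP. Since $\Vdash$ commutes with $\forall$, it also holds for $\Pi^0_1$ and $\Pi^0_2$ statements.

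In particular $\Vdash D_m(\alpha)$ is equivalent to $\Box D_m(\alpha)$. Since $\Box$ preserves finite conjunctions,
$$\bigl(\Vdash D_m(a)\bigr)\ \leftrightarrow\ \Box D_m(a). \tag{4}$$

**Lemma 3.** *Let $X$ be $\mathbb N$ or $\mathbb N^{\mathbb N}$. The functions $\hat X\to\hat{\mathbb N}$ of the model are, up to forced equality, exactly the $\hat g$ with $g:X\to\mathbb N$. In particular, $\widehat{\mathbb N^{\mathbb N}}$ is the Baire space of the model.*

*Proof.* Equality on $X$ is absolute, so each $\hat g$ is forced to be a function with the same values as $g$.

Conversely, let $\Vdash f:\hat X\to\hat{\mathbb N}$ and $x\in X$. Put $\psi(y):\equiv(\Vdash f(x)=y)$. Then $\Box\exists y\,\psi(y)$, and no two distinct numbers satisfy $\psi$. Lemma 2(b) with $k=1$ gives $y$ with $\Box\psi(y)$, and hence $\psi(y)$. Let $g(x)$ be this unique $y$. Then $\Vdash f=\hat g$. ∎

**Proposition 4** ($T+\mathrm{MP}+\mathrm{IP}_n$).

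1. *The model satisfies $T+\mathrm{MP}+\mathrm{LLPO}_n$.*
2. *If $\mathrm{CT}_!$ holds, then it holds in the model.*
3. *Let $X$ be $\mathbb N$ or $\mathbb N^{\mathbb N}$. If $\mathrm{AC}_X$ holds, then the model satisfies $\mathrm{HAC}_X$ and $\mathrm{AC}^{\lceil n/k\rceil}_{X,k}$ for $2\le k<n$.*

*Proof.* For parts 1 and 2, Lemma 3 lets us consider only functions $\alpha$ from the ground universe. MP transfers because $\Sigma^0_1$ statements are absolute and $\Vdash$ commutes with negation. We have $\Box D(\alpha)$ by definition, so $\Vdash D(\alpha)$; this is $\mathrm{LLPO}_n$. Finally, "$e$ computes $\alpha$" is $\Pi^0_2$, so $\mathrm{CT}_!$ transfers.

For $\mathrm{HAC}_X$, suppose $\Vdash\forall x\in\hat X\,\exists y\,\varphi(x,y)$. For each $x\in X$, apply Lemma 2(a) to the closed, increasing statement
$$\psi(y):\equiv\bigl(\Vdash\exists z<y\,\varphi(x,z)\bigr).$$
This gives a $y$ with $\psi(y)$. By $\mathrm{AC}_X$, choose such a $y=f(x)$ for every $x$. Then $\hat f$ is the required bound.

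Next let $m=\lceil n/k\rceil$ and suppose $\Vdash\forall x\in\hat X\,\exists^{\le k}y\,\varphi(x,y)$. For each $x\in X$, Lemma 2(b) applies to $\psi(y):\equiv(\Vdash\varphi(x,y))$. It gives $y$ and $a$ with $D_m(a)\to\psi(y)$. Since $\psi(y)$ is closed, we even have $\Box D_m(a)\to\psi(y)$. By (4), this says $\Vdash(D_m(a)\to\varphi(x,y))$. Thus $\Vdash\Box_m\varphi(x,y)$, and $\mathrm{AC}_X$ gives $f$ with
$$\Vdash\ \forall x\in\hat X\ \Box_m\,\varphi(x,\hat f(x)). \tag{5}$$

It remains to reword (5) in terms of trees. We do this in $T$, and hence inside the model. For each list $a$ we define a good $m$-tree $\tau_a$ such that $D_m(a)$ holds if $\tau_a$ is very good. For the empty list take nil. For $\alpha$ followed by $a$ take
$$\mathrm{Tr}(\tau_a,\dots,\tau_a;\gamma_0,\dots,\gamma_{m-1}),$$
where $\gamma_i(s)=0$ exactly when the first $s$ values of $\alpha$ show that it excludes $i$. This tree is good because $\tau_a$ is good and $\alpha$ excludes at most one number. If it is very good, then some $\gamma_i=\mathbf 1$ and $\tau_a$ is very good, so $D_m(\alpha)$ and $D_m(a)$ hold. Hence (5) gives $\mathrm{AC}^m_{X,k}$. ∎

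## 4. Proof of Theorem 1

Let ECT be the following case of Troelstra's extended Church's thesis:
$$\forall x\in\mathbb N\,\bigl(P(x)\to\exists y\,\varphi(x,y)\bigr)\ \to\ \exists e\,\forall x\in\mathbb N\,\bigl(P(x)\to\{e\}(x){\downarrow}\wedge\varphi(x,\{e\}(x))\bigr).$$
Here $P$ is a $\Pi^0_1$ formula with number parameters, and $\varphi$ is arbitrary.

**Fact B.** *If $T$ is consistent, then so is $T+\mathrm{MP}+\mathrm{ECT}$.*

This is standard. The theory $T+\mathrm{MP}$ is consistent because IZF is equiconsistent with ZF [F], and CZF with CZF + LPO [R4]. Over $T+\mathrm{MP}$, ordinary Kleene realizability for set theory validates $T+\mathrm{MP}+\mathrm{ECT}$ ([M] for IZF, [R3] for CZF).

Work in $T+\mathrm{MP}+\mathrm{ECT}$. Taking $P$ to be true gives $\mathrm{CT}_!$ and $\mathrm{AC}_{\mathbb N}$. By Proposition 4, it only remains to prove $\mathrm{IP}_n$. We use a race between two computations, an idea that goes back to [L].

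Assume $D(\alpha)\to\exists\beta\,\theta(\beta)$, and let $i<n$. By $\mathrm{CT}_!$, we can write $P_i(\alpha)$ as a $\Pi^0_1$ statement about an index of $\alpha$. This statement implies that some index computes a function satisfying $\theta$. By ECT there is $e$ such that, if $P_i(\alpha)$ holds, then $\{e\}(0)$ is such an index.

To define $\gamma(t)$, run the following two procedures in parallel and take the first answer:

- compute $\{\{e\}(0)\}(t)$;
- search for evidence that $\alpha$ excludes $i$, and answer 0 on finding it.

If the second never answers, then $P_i(\alpha)$ holds, so the first answers. By MP, $\gamma$ is therefore total. If $P_i(\alpha)$ holds, every answer comes from the first procedure, so $\theta(\gamma)$ holds. This proves $\mathrm{IP}_n$, and with it Theorem 1. ∎

**Remark (separation).** The model for $n+1$ refutes $\mathrm{LLPO}_n$. Under $\mathrm{LLPO}_n$, every $e$ has at least one and at most $n$ numbers $y<n$ with $\neg(\{e\}(e)\simeq y)$. Then (5) and (1) give a function $f$ with $\neg(\{e\}(e)\simeq f(e))$ for all $e$. This contradicts $\mathrm{CT}_!$.

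**Remark (comparison).** Our topology equals the topology $\mathcal L_n$ of [RS], in which $p$ covers if some good $n$-tree $\tau$ satisfies "$\tau$ is very good $\to0\in p$". One inclusion is given by the trees $\tau_a$. For the other, induction using (3) shows that every good $n$-tree $\tau$ satisfies $\Box(\tau\text{ is very good})$. We do not use this identification.

## 5. The other applications

This section is not needed for Theorem 1. It uses two other standard interpretations: realizability with truth [R1] and function realizability [R2]. Both have the following usual properties.

- A realizer of $\alpha\in\mathbb N^{\mathbb N}$ computes $\alpha$.
- A realizer of $\exists\beta\,\theta(\beta)$ can be converted, uniformly and in both directions, into a code for some $\beta$ together with a realizer of $\theta(\beta)$.
- A $\Pi^0_1$ statement is realized exactly when it is true, and then by a realizer known in advance.

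As in [RS, §5], the race of Section 4 realizes $\mathrm{IP}_n$ when MP holds in the background. Here is the argument. We are given $\alpha$, $i<n$ and a realizer $r$ of $D(\alpha)\to\exists\beta\,\theta(\beta)$. Form the candidate realizer $d$ of $D(\alpha)$ with witness $i$. If $P_i(\alpha)$ holds, then $rd$ supplies a function $\beta$ and a realizer of $\theta(\beta)$.

Define $\gamma(t)$ by racing the computation of $\beta(t)$ from $rd$ against the search for an exclusion of $i$. As before, $\gamma$ is total, and it equals $\beta$ if $P_i(\alpha)$ holds. So $P_i(\alpha)\to\theta(\gamma)$ is realized by the operation that ignores its input and extracts the realizer of $\theta(\beta)$ from $rd$.

For realizability with truth, the implications must also be true. The implication $P_i(\alpha)\to\theta(\gamma)$ is true because realized statements are true. The remaining truth conditions hold if we assume $\mathrm{IP}_n$ in the background.

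### Existence properties

Write $T_n$ for $T+\mathrm{MP}+\mathrm{LLPO}_n$.

**Theorem 5** ([RS, Theorems 7.6 and 7.7]). *Let $\varphi(y)$ have only $y$ free.*

1. *If $T_n\vdash\exists y\,\varphi(y)$, then $T_n\vdash\varphi(0)\vee\dots\vee\varphi(M)$ for some numeral $M$.*
2. *Let $1\le k<n$ and $m=\lceil n/k\rceil$. If $T_n\vdash\exists^{\le k}y\,\varphi(y)$, then for some numeral $j$ we have $T_n\vdash\neg\neg\varphi(j)$ and $T_m\vdash\varphi(j)$.*

*Proof.* Let $B=T+\mathrm{MP}+\mathrm{IP}_n$. Realizability with truth is sound for $T+\mathrm{MP}$, provably in that theory ([R1]; see also the soundness theorem of [FNR]). By the argument above it is sound for $B$, provably in $B$. So $B$ has the numerical existence property, as in [R1]: the witness is read off the realizer.

By Proposition 4 and Lemma 2, $B$ proves, in the two cases respectively,
$$\exists y\ \bigl(\Vdash\exists z\le y\,\varphi(z)\bigr)\qquad\text{and}\qquad\exists y\ \Box_m\bigl(\Vdash\varphi(y)\bigr).$$
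In each case we may therefore replace $y$ by a numeral.

Now $T_n$ proves every $D(\alpha)$. It follows that $T_n$ contains $B$ and proves $\Box\chi\leftrightarrow\chi$ for all $\chi$. In $T_n$ the model is then just the universe of sets, via the collapse
$$c(u)=\{c(v):v\in\operatorname{dom}u,\ 0\in u(v)\}.$$
So we can erase $\Vdash$. This proves part 1, and in part 2 it gives $T_n\vdash\Box_m\varphi(j)$. By (1), $T_n\vdash\neg\neg\varphi(j)$. The theory $T_m$ contains $T_n$ and proves every $D_m(a)$, so $T_m\vdash\varphi(j)$. ∎

### Brouwerian principles

Let Cont say that every function $\mathbb N^{\mathbb N}\to\mathbb N$ is continuous. Let Fan say that every bar of the binary tree is uniform. Let $\mathrm{BI}_M$ say that a set of finite sequences of numbers contains the empty sequence if it includes a monotone bar and contains each sequence all of whose immediate successors it contains.

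**Proposition 6** ($T+\mathrm{MP}+\mathrm{IP}_n$). *Each of Cont, Fan and $\mathrm{BI}_M$ passes from the ground universe to the model.*

*Proof.* By Lemma 3, the model has no new points of Baire space and no new functions from it to $\mathbb N$. So moduli of continuity remain valid.

For a name $R$ of a set of finite sequences, put $R'=\{s:\ \Vdash s\in R\}$. If $R$ is forced to be a monotone bar, then $R'$ is a monotone bar. To see this, given $\alpha$, apply Lemma 2(a) to the closed, increasing statement $\psi(y):\equiv(\alpha{\restriction}y\in R')$.

For Fan, we may first close the given bar $R$ under extensions. A uniform bound for $R'$ is then a uniform bound for $R$.

For $\mathrm{BI}_M$, suppose $S$ is forced to include a monotone bar $R$ and to satisfy the successor condition. Then $S'\supseteq R'$. Also $S'$ satisfies the successor condition, since $\Vdash$ commutes with $\forall$ and $\to$. Hence $S'$ contains the empty sequence, as required. ∎

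**Corollary 7** ([RS, Theorem 7.22]). *If CZF is consistent, then so is*
$$\mathrm{CZF}+\mathrm{MP}+\mathrm{LLPO}_n+\mathrm{Cont}+\mathrm{Fan}+\mathrm{HAC}_{\mathbb N^{\mathbb N}}+\{\mathrm{AC}^{\lceil n/k\rceil}_{\mathbb N^{\mathbb N},k}:2\le k<n\}.$$
*If CZF + REA is consistent, the same holds with $\mathrm{BI}_M$ in place of Fan.*

*Proof.* By [R2, Theorem 9.10], function realizability gives a model of $\mathrm{CZF}+\mathrm{Cont}+\mathrm{AC}_{\mathbb N^{\mathbb N}}+\mathrm{Fan}$ at the strength of CZF. It gives one with $\mathrm{BI}_M$ at the strength of CZF + REA.

Assuming MP in the background does not raise either strength. For CZF this follows from [R4]. The theory CZF + REA has the strength of the classical theory KPi and is interpreted in it by recursive realizability [GR], which validates MP by unbounded search.

With MP in the background, the function realizability models satisfy MP by unbounded search, and $\mathrm{IP}_n$ by the argument at the start of this section. Now apply Propositions 4 and 6. ∎
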